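\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[equation]{Remarks}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathbb O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\diva}{\mathbf a}
\newcommand{\divb}{\mathbf b}
\newcommand{\divc}{\mathbf c}
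\newcommand{\divd}{\mathbf d}
\newcommand{\divx}{\mathbf x}
\newcommand{\divy}{\mathbf y}
\newcommand{\divz}{\mathbf z}

\begin{document}
\title{Classifying orders in the Sklyanin algebra one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogalski, Sierra and Stafford proved that, under a mild nondegeneracy condition, every
connected graded maximal order inside the third Veronese ring of a generic Sklyanin algebra is
a blowup at a virtually effective divisor on the associated elliptic curve.

We give a short proof of this theorem. A one-point blowup, effective or not, is constructed as
the stabiliser of a subspace of a filtered module, and an arbitrary order is reached, up to
equivalence, by repeating this construction. The main tools are Riemann--Roch and dimension
counts. The proof also removes a countability hypothesis from the general form of the theorem,
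which therefore holds for Stephenson's algebras as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central case in the classification of noncommutative projective surfaces is that of the
algebras birational to the Sklyanin algebra
\[
S=\kk\{x_1,x_2,x_3\}/(ax_ix_{i+1}+bx_{i+1}x_i+cx_{i+2}^2 : i\in\ZZ_3).
\]
The maximal orders inside its Veronese ring $S^{(3)}$ were classified by Rogalski, Sierra and
Stafford \cite{RSS1}. Their proof takes up most of that paper and rests on a second one,
\cite{RSS2}. Here we prove the classification directly, using no result from either paper.
We begin with the statement, and then describe earlier work and the method.

\subsection*{The main results}
The base field $\kk$ is algebraically closed, of any characteristic. An $\NN$-graded algebra is
\emph{connected graded (cg)} if its graded pieces are finite dimensional and its degree zero
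piece is $\kk$. An \emph{elliptic algebra of degree $\mu\geq1$} is a cg domain $T$ with a
nonzero central element $g\in T_1$ such that $T/gT$ is a twisted homogeneous coordinate ring
$B(E,\sM,\tau)$, where $E$ is an elliptic curve, $\deg\sM=\mu$ and $\tau$ has infinite order.
If the Sklyanin algebra $S$ is not finite over its centre, then $S^{(3)}$ is an elliptic algebra
of degree $9$.

Put $T^\circ=T[g^{-1}]_0$, and let $T_{(g)}$ be obtained from $T$ by inverting the homogeneous
elements outside $gT$. For a graded subspace $X\subseteq T_{(g)}$, let $\overline X$ be its
image in $T_{(g)}/gT_{(g)}$, and call $X$ \emph{$g$-divisible} if $X\cap gT_{(g)}=gX$. We write
$X\doteq Y$ when two graded spaces agree in all large degrees. Veronese rings are not regraded.
Two orders $U\subseteq U'$ in a division ring are \emph{equivalent} if $aU'b\subseteq U$ for some
nonzero $a,b$. An order $U\subseteq V$ with the same quotient ring as $V$ is a \emph{maximal
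$V$-order} if no strictly larger subring of $V$ is equivalent to it. When $V$ is the whole
quotient ring, $U$ is a \emph{maximal order}.

The next definition combines \cite[Definitions 6.5, 6.9 and 7.1]{RSS1}.

\begin{definition}\label{def:blowup}
A divisor $\divx$ on $E$ is \emph{virtually effective} if its restriction
$\sum x_i\tau^i(p)$ to each $\tau$-orbit satisfies $\sum_{i\leq j}x_i\geq0$ and
$\sum_{i\geq j}x_i\geq0$ for all $j$. A cg algebra $F\subseteq T_{(g)}$ with
$Q_{gr}(F)=Q_{gr}(T)$ is a \emph{blowup of $T$ at $\divx$} if
\begin{enumerate}
\item $F$ is a $g$-divisible maximal order and $F\cap T$ is a $g$-divisible maximal $T$-order;
\item $F\cap T$ contains an ideal $J$ of $F$ with $\GKdim F/J\leq1$;
\item $\overline F\doteq B(E,\sM(-\divx),\tau)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $T$ be an elliptic algebra of degree $\mu$ such that $T^\circ$ has a smallest nonzero ideal;
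for example, $T=S^{(3)}$. Let $n\geq1$ and let $U$ be a cg maximal $T^{(n)}$-order with
$\overline U\neq\kk$.
\begin{enumerate}
\item There are a virtually effective divisor $\divx$, with $0\leq\deg\divx<\mu$, and a blowup
$F$ of $T$ at $\divx$ such that $U=(F\cap T)^{(n)}$.
\item Both $U$ and $F$ are strongly noetherian, and hence finitely generated.
\item If $n=1$, then $F$ is the unique maximal order that contains and is equivalent to $U$.
It is a finitely generated $U$-module on either side, and $\GKdim_U(F/U)\leq1$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) For $T=S^{(3)}$ this contains Proposition 1.1 and Theorem 1.2 of \cite{RSS1}. It also
contains the general form \cite[Theorem 8.11]{RSS1}. That result assumes a countability
condition on the divisors of $T$-modules, which we do not need, and that $T$ has a minimal
sporadic ideal. The image of such an ideal in $T^\circ$ is a smallest nonzero ideal.

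(2) The ring $T^\circ$ is simple for the quadratic and cubic Sklyanin algebras, and also for
Stephenson's algebras (Proposition~\ref{prop:simple}). For the last of these the hypotheses of
\cite[Theorem 8.11]{RSS1} were left open. Some hypothesis on $T^\circ$ is necessary
(Example~\ref{eg:cone}).

(3) In \cite{RSS1} the divisor is displayed as $\divx=\divd-\divy+\tau^{-1}(\divy)$ with $\divd$
and $\divy$ effective. To obtain this form on an orbit, choose $p$ so that $x_i=0$ for $i>0$,
and put $\divd=(\sum x_i)p$ and $\divy=\sum_{j\leq0}(\sum_{i<j}x_i)\tau^j(p)$.
\end{remarks}

\subsection*{History}
Rogalski \cite{Ro2} showed that the maximal orders in $S^{(3)}$ generated in degree one are
blowups $T(\divd)$ at effective divisors. The general proof in \cite{RSS1} starts from these
rings. They are constructed and analysed in \cite{RSS2} by means of divisor layerings and the
local theory of Van den Bergh and Van Gastel \cite{VdB,VV}. A $g$-divisible order is then shown
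to be equivalent to some $T(\divd)$, using a strengthening of the Artin--Stafford classification
of curves \cite{AS}. Maximal orders thereby become endomorphism rings of reflexive
$T(\divd)$-modules, which are computed modulo $g$ using the Auslander--Gorenstein and
Cohen--Macaulay properties. Finally, $g$-divisibility is deduced from the results of
\cite{RSS2} on sporadic ideals. Hipwood \cite{Hi} extended the classification to orders in $S$
itself, following the same plan and using the results of \cite{RSS1}. We know of no other proof.

\subsection*{The proofs}
We work in the filtered ring $T^\circ$, and call an order $R\subseteq T^\circ$ \emph{standard} if
$\gr R$ agrees in large degree with a twisted homogeneous coordinate ring. There are three steps.

First, a point $p\in E$ gives a filtered $R$-module $P$ with one-dimensional layers indexed by
$\ZZ$. \emph{The stabiliser $R_W$ of any subspace $W$ lying between two terms of the filtration
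is again standard.} This is a count of linear conditions. Non-effective divisors arise
as easily as effective ones, so no endomorphism rings or duality are needed.

Second, \emph{an order $A\subseteq R$ either is equivalent to $R$ or lies in some $R_W$.}
Since the degree drops by one on passing to $R_W$, every order is equivalent to a standard order
containing it.

Third, \emph{if $R$ has a smallest nonzero ideal then so does $R_W$.} This comes from comparing
a linear growth rate with a quadratic one, and it lets us return from $T^\circ$ to $T$.

Several ingredients are borrowed, although we prove them here. Lemma~\ref{lem:tcr}(1) is a variant
of \cite[Lemma 8.6]{RSS1}, Corollary~\ref{cor:finite}(3) is in \cite{RSS3}, and
Lemma~\ref{lem:complete} is a special case of results in \cite{AS}. Playing left multiplication
against right multiplication in a minimal counterexample, as in Proposition~\ref{prop:key}, is
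the idea behind \cite[Proposition 5.20]{RSS1}. Proposition~\ref{prop:hull} condenses
\cite[Propositions 8.7 and 8.10]{RSS1}. The module $P$ takes the place of the infinite matrix
rings of \cite{VdB,VV}, and is built by the usual lifting of Ore sets \cite{Li}. Stabilisers of
subspaces are familiar from rings of differential operators \cite{CH}, and Rains \cite{Ra}
describes noncommutative blowups by difference operators. The use of the exceptional line to
control ideals goes back to \cite{Ro2,RSS2}. We count simple modules by their traces as in
\cite{ES}, and the method of Proposition~\ref{prop:simple} is that of \cite{ATV2}.

\subsection*{Further results}
The same arguments show that every virtually effective divisor of degree less than $\mu$ has a
blowup (Corollary~\ref{cor:converse}), and that the hypothesis on $T^\circ$ passes to every order
in it (Corollary~\ref{cor:smallest}). These recover Theorem 1.5 and Corollary 8.5 of \cite{RSS1}.
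We do not reprove the equivalence with an \emph{effective} blowup
\cite[Theorem 5.25]{RSS1}, since the classification no longer depends on it.

\subsection*{Organisation of the paper}
Section~\ref{BASIC} fixes notation and Section~\ref{CURVES} contains the computations on $E$.
The three steps occupy Sections~\ref{BLOWUP}, \ref{EQUIV} and \ref{IDEALS}.
Theorem~\ref{thm:main} is proved in Section~\ref{MAX}, and its hypothesis is checked for the
Sklyanin algebras in Section~\ref{EXAMPLES}.

\section{Basic results}\label{BASIC}

From now on $T$ is an arbitrary elliptic algebra; the hypothesis on $T^\circ$ will be stated
when it is used. Since $\tau$ has infinite order, it is translation by a non-torsion point, and
so all its orbits are infinite. Subalgebras of $T$, $T^\circ$ and $T/gT$ are domains of finite
Gelfand--Kirillov dimension and hence are Ore domains. We clear denominators in them freely.

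\begin{notation}
Invertible sheaves are regarded as subsheaves of $\kk(E)$, and $H^0(\sF)$ means $H^0(E,\sF)$.
Let $Q=\kk(E)[t,t^{-1};\tau]$, where $tf=f^\tau t$ and $f^\tau=f\circ\tau$. Given $\sN$, define
$\sN_n$ for $n\in\ZZ$ by $\sN_1=\sN$ and $\sN_{m+n}=\sN_m\sN_n^{\tau^m}$. Then
\[
B(E,\sN,\tau)=\bigoplus_{n\geq0}H^0(\sN_n)t^n\ \subseteq\ Q.
\]
For $n\geq1$ we have $\sN(-\divx)_n=\sN_n(-\divx_n)$, where
$\divx_n=\divx+\tau^{-1}\divx+\dots+\tau^{1-n}\divx$. When $\sN$ is understood, the zeros and
poles of $ft^n$ are those of $f$ as a rational section of $\sN_n$. For $p\in E$ we put
$p_i=\tau^i(p)$, which is opposite to the convention of \cite{RSS1}. Thus, for $u\in Q_i$ and $v$
homogeneous, the order of $uv$ at $p$ is the order of $u$ at $p$ plus the order of $v$ at $p_i$.
\end{notation}

\begin{notation}
Let $D$ be the quotient division ring of $T^\circ$, so that $Q_{gr}(T)=D[g,g^{-1}]$. For
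$0\neq a\in T^\circ$, let $\deg a$ be the least $n$ with $ag^n\in T$, and let the \emph{leading
term} $\overline a$ be the image of $ag^{\deg a}$ in $T/gT$. Since $T/gT$ is a domain, degrees add
and leading terms multiply. Both therefore extend to $D$, giving a $\ZZ$-filtration with $\gr D=Q$.
For a subspace $X\subseteq D$ put
\[
X_{\leq n}=\{a\in X:\deg a\leq n\},\qquad \gr_nX=X_{\leq n}/X_{\leq n-1}\subseteq Q_n,\qquad
\Omega X=\bigoplus_nX_{\leq n}\,g^n .
\]
Then $\Omega T^\circ=T$ and $\Omega D=T_{(g)}$. Every $\Omega X$ is $g$-divisible, with
$\overline{\Omega X}=\gr X$. If $X\subseteq Y$ and the degrees of the nonzero elements of $Y$ are
bounded below, then $\dim Y/X=\dim\gr Y/\gr X$. In the other direction, $u\mapsto u^\circ$
denotes the homomorphism $D[g,g^{-1}]\to D$ that sends $g$ to $1$.
\end{notation}

\begin{definition}
An \emph{order in $T^\circ$} is a subalgebra $A\subseteq T^\circ$ with quotient ring $D$. An order
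$R$ in $T^\circ$ is \emph{standard}, with \emph{sheaf} $\sN$ and \emph{degree} $d=\deg\sN$, if
$d\geq1$ and $\gr R\doteq B(E,\sN,\tau)$.
\end{definition}

Taking leading terms of fractions shows that $Q_{gr}(\gr A)=Q$ for every order $A$. If
$B=B(E,\sN,\tau)$ with $\deg\sN\geq1$, then $B_n$ has no base points for $n\geq2$, and $\sN_n$ has
no sections for $n<0$. So, for homogeneous $w\in Q$,
\begin{equation}\label{eq:sat}
B_nwB_n\subseteq B\ \text{ for some } n\geq2\quad\Longrightarrow\quad w\in B .
\end{equation}
In particular $\gr R\subseteq B$ whenever $R$ is standard with sheaf $\sN$.

\section{Curves}\label{CURVES}

In this section $B=B(E,\sN,\tau)$, where $d=\deg\sN\geq1$. The main result,
Proposition~\ref{prop:unblocked}, says that a subalgebra of $B$ is large unless it vanishes along
long stretches of an orbit. The first two lemmas hold for any automorphism of infinite order.

\begin{lemma}\label{lem:RR}
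Let $\sF$ and $\sL$ be invertible sheaves on $E$.
\begin{enumerate}
\item If $\diva,\divb$ are disjoint effective divisors and $\deg\sF>\deg(\diva+\divb)$, then
$H^0(\sF(-\diva))+H^0(\sF(-\divb))=H^0(\sF)$.
\item If a subspace $X\subseteq H^0(\sL)$ generates $\sL$ and $\deg\sF>\deg\sL$, then
$X\cdot H^0(\sF)=H^0(\sL\sF)$.
\item If $\deg\sF\geq2$ and $\OO$ is a $\tau$-orbit, then some section of $\sF$ has no zero on $\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel $\sF(-\diva-\divb)$ of the surjection $\sF(-\diva)\oplus\sF(-\divb)\to\sF$ has no $H^1$.

(2) Apply (1) to $\sL\sF$ and the divisors of two elements of $X$ with no common zero.

(3) Let $e=\deg\sF$. There is $c\in E$ such that $\sF\cong\mathcal O_E((e-1)q+q')$ whenever
$q'=c-(e-1)q$ in the group law. The orbit $\OO$ meets each coset of the torsion subgroup at most
once. Hence $q,q'\notin\OO$ for all but finitely many of the infinitely many torsion points $q$.
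\end{proof}

\begin{lemma}\label{lem:tcr}
Let $C\subseteq B$ be a graded subalgebra with $C\doteq B$.
\begin{enumerate}
\item If $a,b\in C$ are nonzero and homogeneous, then $aC+Cb\doteq B$. Consequently $C/aC$ is a
finitely generated right $\kk[b]$-module when $b\notin\kk$, and $C$ is noetherian.
\item The span $[C,C]$ of the commutators satisfies $[C,C]\doteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\in B_i$ and $b\in B_j$ have divisors of zeros $\diva$ and $\divb$. Then
\[
aB_{n-i}=H^0(\sN_n(-\diva))t^n\qquad\text{and}\qquad B_{n-j}b=H^0(\sN_n(-\tau^{j-n}\divb))t^n .
\]
For $n\gg0$ the two divisors are disjoint and Lemma~\ref{lem:RR}(1) applies. The claim about
$C/aC$ follows by graded Nakayama. It shows that every graded right ideal of $C$ is finitely
generated, and the same holds on the left.

(2) Fix $i\geq4$ such that $C_j=B_j$ for all $j\geq i$, and let $n=i+j$ with $j>i$. Let
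$z\in\kk(E)$ have polar divisor $\divz$ of degree $2$. Take $u\in H^0(\sN_i(-\divz))t^i$ and
$v\in H^0(\sN_j(-\tau^{-j}\divz))t^j$. Then $u,zu,v,vz\in C$ and
\[
[zu,v]-[u,vz]=(z-z^{\tau^n})uv .
\]
By Lemma~\ref{lem:RR}(2) these elements span $H^0(\sN_n(-\divc_z))t^n$, where
$\divc_z=\operatorname{div}(z-z^{\tau^n})+\divz+\tau^{-n}\divz$ is effective of degree $4$.
A point $q$ lies outside $\divc_z$ if $z(q)$ and $z(\tau^nq)$ are finite and distinct. This can
be arranged for any finite set of points $q$: take the double cover $E\to\mathbb P^1$ given by a
class of degree $2$ containing none of the divisors $q+\tau^nq$, and a general coordinate on
$\mathbb P^1$. So there are $z,z'$ with $\divc_z$ and $\divc_{z'}$ disjoint. Since $dn>8$,
Lemma~\ref{lem:RR}(1) gives $[C,C]_n=B_n$.
\end{proof}

We write $\lambda_x$ and $\rho_x$ for left and right multiplication by $x$. These operators commute.

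\begin{corollary}\label{cor:finite}
\begin{enumerate}
\item Let $R$ be standard of degree $d$, let $x\in R\smallsetminus\kk$, and let $J$ be a right ideal
of $R$ containing $a\neq0$. Then $R/J$ is a finitely generated right $\kk[x]$-module of rank at
most $d\deg x\deg a$. The same holds on the left.
\item If $x\in T\smallsetminus gT$ is homogeneous of positive degree, then $T$ is a noetherian
$\kk[\lambda_x,\rho_x,g]$-module.
\item In any subalgebra $A\subseteq T^\circ$, every nonzero ideal has finite codimension.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Lemma~\ref{lem:tcr}(1), $\gr(R/aR)=\gr R/\overline a\gr R$ is finitely generated over
$\kk[\overline x]$, so $R/J$ is finitely generated over $\kk[x]$, say of rank $r$. The image of
$R_{\leq n}$ in $R/J$ has dimension at least $rn/\deg x-O(1)$ and at most $(d\deg a)n+O(1)$.

(2) By Lemma~\ref{lem:tcr}(1), $T/(xT+Tx+gT)$ is finite dimensional. Now use graded Nakayama.

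(3) Setting $g=1$ in (2) shows that $T^\circ$ is a noetherian $\kk[\lambda_y,\rho_y]$-module for each
$y\in T^\circ\smallsetminus\kk$. If $y\in A$ then $A$ is a submodule, so $A/(yA+Ay)$ is finite
dimensional.
\end{proof}

For the rest of the section, $C\subseteq B$ is a graded subalgebra with $Q_{gr}(C)=Q$. In
particular $C_m\neq0$ for $m\gg0$. When $C_m\neq0$, let $\divb(m)$ be the divisor of common zeros
of $C_m$, and put
\[
\divb(m,\ell)=\divb(m)+\tau^{-m}\divb(m)+\dots+\tau^{-m(\ell-1)}\divb(m).
\]
Since $(C_m)^\ell\subseteq C_{m\ell}$, we have $\divb(m\ell)\leq\divb(m,\ell)$.

\begin{lemma}\label{lem:complete}
Let $m$ be sufficiently large. Then $\deg\divb(m)\leq dm-2$, and
\[
G_\ell:=H^0\bigl(\sN_{m\ell}(-\divb(m,\ell))\bigr)t^{m\ell}\ \subseteq\ C\qquad\text{for all }\ell\gg0 .
\]
\end{lemma}

\begin{proof}
Put generators of the field $\kk(E)$ over a common homogeneous denominator in $C$. This shows that,
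for $m\gg0$, the ratios of elements of $C_m$ generate $\kk(E)$. The sheaf $\sL=\sN_m(-\divb(m))$
generated by $C_m$ then has degree at least $2$, and $G'=\kk\langle C_m\rangle$ has the same graded
quotient ring as $G=\bigoplus G_\ell\cong B(E,\sL,\tau^m)$.

By Lemma~\ref{lem:RR}(2), $C_mG_\ell=G_{\ell+1}=G_\ell C_m$ for $\ell\geq2$. Thus $G=XG'=G'X$,
where $X=G_0+G_1+G_2$. Choose nonzero homogeneous $a,b\in G'$ with $aX+Xb\subseteq G'$. Then
$G'\supseteq aG+Gb\doteq G$, by Lemma~\ref{lem:tcr}(1).
\end{proof}

\begin{definition}
The subalgebra $C\subseteq B$ is \emph{blocked at $p\in E$} if there is $k\geq1$ such that all
elements of $C_n$ vanish at $p_i$ whenever $i\leq-k$ and $i+n\geq k$.
\end{definition}

For example, if $d\geq 2$ then $B(E,\sN(-p),\tau)$ is blocked at $p$.

\begin{proposition}\label{prop:unblocked}
Suppose that $C$ is not blocked at any point, and let $e\geq2$. Then $XCX\doteq B$, where
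$X=B_e+B_{e+1}+\dots+B_r$ and $r$ is sufficiently large.
\end{proposition}

\begin{proof}
Fix $h\geq1$ with $C_h\neq0\neq C_{h+1}$. We first show that $\deg\divb(m)$ is bounded as $m$ runs
through the multiples of $h$. Since $\divb(m)\leq\divb(h,m/h)$, the multiplicities of $\divb(m)$
are at most $\deg\divb(h)$, and $\divb(m)$ lies on the finitely many orbits that meet $\divb(h)$.
It suffices to bound the number of its points on one such orbit $\{p_i\}$.

Write $i\to j$ if some element of $C_{j-i}$ does not vanish at $p_i$. This relation is transitive.
Choose $k$ so that $i\to i+h$ and $i\to i+h+1$ whenever $|i|\geq k$. As $C$ is not blocked at $p$,
there are $i_0\leq-k$ and $j_0\geq k$ with $i_0\to j_0$. Every integer $\geq h^2$ is a sum of
copies of $h$ and $h+1$, so $i\to j$ whenever $i\leq i_0-h^2$ and $j\geq j_0+h^2$. Now let $p_i$
lie in $\divb(m)$, so that $i\not\to i+m$. From $\divb(m)\leq\divb(h,m/h)$ we get $i<k$ and
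$i+m>-k$. Hence
\[
i_0-h^2<i<k\qquad\text{or}\qquad -k<i+m<j_0+h^2,
\]
which gives the required bound. Say $\deg\divb(m)\leq c$ for all multiples $m$ of $h$.

Fix such an $m>\max(c^2,2c)$ to which Lemma~\ref{lem:complete} applies. There are at most $c^2$
integers $j$ for which $\tau^j\divb(m)$ meets $\divb(m)$. Choose $s\geq0$ congruent to none of
them modulo $m$. Then $\divb(m,\ell)$ and $\tau^{-s}\divb(m,\ell)$ are disjoint for every $\ell$.
Given $n\gg0$, write $n=e+s+m\ell+j$ with $e\leq j<e+m$. By Lemma~\ref{lem:RR}(2),
\[
B_eG_\ell B_{s+j}=H^0\bigl(\sN_n(-\tau^{-e}\divb(m,\ell))\bigr)t^n,\qquad
B_{e+s}G_\ell B_j=H^0\bigl(\sN_n(-\tau^{-e-s}\divb(m,\ell))\bigr)t^n .
\]
Since $2c\ell<dn$, Lemma~\ref{lem:RR}(1) shows that these two spaces have sum $B_n$.
\end{proof}

\section{The module $P$ and the rings $R_W$}\label{BLOWUP}

In this section we construct one-point blowups. Fix a standard order $R$, with sheaf $\sN$ of
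degree $d$, and a point $p\in E$. We first lift the doubly infinite point module at $p$ from
$\gr R$ to $R$.

\begin{proposition}\label{prop:P}
There is a right $R$-module $P$, which is the union of subspaces
$\cdots\subset P_{i-1}\subset P_i\subset\cdots$ indexed by $\ZZ$, such that
\begin{enumerate}
\item $\dim P_i/P_{i-1}=1$ and $P_iR_{\leq n}\subseteq P_{i+n}$ for all $i$ and $n$;
\item if $a\in R$ has degree $n$, then the map $P_i/P_{i-1}\to P_{i+n}/P_{i+n-1}$ induced by $a$ is
zero if and only if $\overline a$ vanishes at $p_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\OO$ be the orbit of $p$, and let $\Gamma\subseteq Q$ be the graded subring spanned by the
homogeneous elements with no pole on $\OO$. Let $\Sigma$ be the multiplicative set of those
$0\neq s\in R$ for which $\overline s$ has no zero on $\OO$; such an $\overline s$ is a unit of $\Gamma$.
We claim that
\begin{equation}\label{eq:denom}
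\text{for each homogeneous $w\in\Gamma$ there is $\sigma\in\Sigma$ with $w\overline\sigma\in\gr R$.}
\end{equation}
Indeed, let $w\in\Gamma_n$ have polar divisor $\divz$, which misses $\OO$. For $m\gg0$,
Lemma~\ref{lem:RR}(3) provides $\overline\sigma\in H^0(\sN_m(-\tau^n\divz))t^m$ with no zero on $\OO$.

Next we show that $\Sigma$ is a right Ore set. Let $a\in R$ and $s\in\Sigma$. Since $\gr(aR+sR)$ is a
finitely generated right ideal of $\gr R$, there is a constant $c$ such that
\[
(aR+sR)_{\leq n}\subseteq aR_{\leq n+c}+sR\qquad\text{for all }n.
\]
For any $0\neq b\in R$, applying \eqref{eq:denom} to $\overline s^{\,-1}\overline b$ gives
$\sigma\in\Sigma$ such that $b\sigma$ is congruent modulo $sR$ to an element of degree less than
$\deg(b\sigma)$. Starting from $a$ and repeating, we find $\sigma\in\Sigma$ with
$a\sigma\in sR+R_{\leq\deg\sigma-c-1}$. By the last display, $a\sigma\in ab+sR$ for some $b\in R$
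with $\deg b<\deg\sigma$. Then $\sigma-b\in\Sigma$ and $a(\sigma-b)\in sR$, as required.

Thus $\Lambda=R\Sigma^{-1}$ is a subring of $D$, and $\gr\Lambda=\Gamma$ by \eqref{eq:denom}.
Choose $\pi\in\Lambda$ of degree $0$ such that $\overline\pi$ has a simple zero at $p$ and no other
zero on $\OO$. (For $\overline\pi$, take the ratio of the sections that Lemma~\ref{lem:RR}(3) gives
for $\sF(-p)$ and $\sF$, where $\deg\sF=3$.) Let $P=\Lambda/\pi\Lambda$ and let $P_i$ be the image of
$\Lambda_{\leq i}$. Then $\gr P=\Gamma/\overline\pi\Gamma$, whose $i$th piece is the fibre of $\sN_i$
at $p$. This gives (1) and (2).
\end{proof}

Let $W$ be any subspace with $P_{-k}\subseteq W\subseteq P_k$ for some $k\geq1$, and define
\[
R_W=\{a\in R: Wa\subseteq W\}.
\]
Put $\theta(i)=\dim(W\cap P_i)/(W\cap P_{i-1})$. This function takes values in $\{0,1\}$; it is $1$
for $i\leq-k$ and $0$ for $i>k$. So the divisor
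\begin{equation}\label{eq:y}
\divy=\sum_i\bigl(\theta(i)-\theta(i+1)\bigr)p_i
\end{equation}
has degree one. For example, $W=P_0$ gives $\divy=p$. The right $R_W$-module $L=P/W$ plays the
part of the exceptional line. Directly from the definition, for each $r\in R$,
\begin{equation}\label{eq:ann}
\{b\in R_W: rb\in R_W\}\ \text{ is the annihilator of the finite dimensional subspace }\ (Wr+W)/W\subseteq L.
\end{equation}

\begin{proposition}\label{prop:blowup}
If $d\geq2$, then $R_W$ is a standard order with sheaf $\sN(-\divy)$.
\end{proposition}

\begin{proof}
For $n\in\ZZ$, let $\divz(n)$ be the sum of the points $p_i$ with $\theta(i)=1$ and $\theta(i+n)=0$.
It is zero for $n\leq-2k$. For $n\geq2k$ we have $\theta(i)\geq\theta(i+n)$ for all $i$, so
$\divz(n)=\sum(\theta(i)-\theta(i+n))p_i=\divy_n$, which has degree $n$.

By Proposition~\ref{prop:P}(2), $\gr_nR_W\subseteq H^0(\sN_n(-\divz(n)))t^n$. Put
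$\delta_n=\dim(\gr_nR/\gr_nR_W)$. For $n\gg0$, Riemann--Roch gives $\delta_n\geq n$, with equality
exactly when $\gr_nR_W=B(E,\sN(-\divy),\tau)_n$.

On the other hand, $R_{\leq n}/(R_W)_{\leq n}$ embeds in the space of linear maps $W\to P/W$ that
send $W\cap P_i$ into $(P_{i+n}+W)/W$ for all $i$. The dimension of this space is the number of
pairs $(i,j)$ with $\theta(i)=1$, $\theta(j)=0$ and $j\leq i+n$. Hence
\[
\sum_{m=0}^n\delta_m\ \leq\ \sum_{m\leq n}\deg\divz(m)\ =\ \sum_{m=0}^nm+O(1).
\]
It follows that $\delta_n=n$ for $n\gg0$, and so $\gr R_W\doteq B(E,\sN(-\divy),\tau)$.

Finally, $\dim(R_W)_{\leq n}$ grows quadratically while $\dim P_n/W$ grows linearly. So the
annihilators in \eqref{eq:ann} are nonzero, and $R_W$ has quotient ring $D$.
\end{proof}

\section{An equivalent standard order}\label{EQUIV}

We now show that every order $A$ in $T^\circ$ is equivalent to a standard one. Keep the notation
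of Section~\ref{BLOWUP}. If $\gr A$ is blocked at $p$, then the leading terms of $A$ cannot carry
the bottom of $\gr P$ to the top. The main point is that the lower order terms cannot do so either.

\begin{proposition}\label{prop:key}
Let $A\subseteq R$ be an order such that $C=\gr A\subseteq B(E,\sN,\tau)$ is blocked at $p$. Then
$d\geq2$, and $P_{-k}A\subseteq P_{k}$ for some $k\geq1$.
\end{proposition}

\begin{proof}
Fix $m$ as in Lemma~\ref{lem:complete}. Take $k$ as in the definition of being blocked, and enlarge
it so that $\divb(m)$ contains no $p_i$ with $|i|\geq k$. For all $\ell$ we have
$m\ell-2k\leq\deg\divb(m\ell)\leq(dm-2)\ell$, and so $d\geq2$.

Suppose that $P_{-k}A\not\subseteq P_k$. Among the triples $(i,n,j)$ with $i\leq-k$, $j\geq k$ and
$P_iA_{\leq n}\not\subseteq P_{j-1}$, choose one for which $r=i+n-j$ is least. Here $r\geq0$ by
Proposition~\ref{prop:P}(1), and $r\neq0$ because $C$ is blocked. By minimality,
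\begin{equation}\label{eq:depth}
P_{i'}A_{\leq n'}\subseteq P_{i'+n'-r}\qquad\text{whenever }\ i'\leq-k\ \text{ and }\ i'+n'-r\geq k-1 .
\end{equation}
Choose $a\in A_{\leq n}$ with $P_ia\not\subseteq P_{j-1}$. By \eqref{eq:depth}, $\deg a=n$ and
multiplication by $a$ induces an isomorphism $P_i/P_{i-1}\to P_j/P_{j-1}$.

Since $r\neq0$, there is $z\in\kk(E)$ with a pole at $p_j$ but not at $p_{i+n}$. Let $\divz$ be its
polar divisor. Take $\ell\gg0$, and put $M=m\ell$ and $\divb=\divb(m,\ell)$. By the choice of $k$,
neither $p_j$ nor $p_{i-M}$ lies in $\divb$. By the choice of $z$, the point $p_{i-M}$ does not lie
in $\tau^{-M-n}\divz$. Choose a section $f$ of $\sN_M(-\divb-\tau^{-M-n}\divz)$ that generates this
sheaf at $p_{i-M}$, and a section $f'$ of $\sN_M(-\divb-\divz)$ that generates this sheaf at $p_j$.
By Lemma~\ref{lem:complete} there are $u,u',v,v'\in A$ of degree $M$ with
\[
\overline u=ft^M,\qquad \overline{u'}=z^{\tau^{M+n}}ft^M,\qquad
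\overline v=zf't^M,\qquad \overline{v'}=f't^M .
\]
Then $\overline u$ does not vanish at $p_{i-M}$ and $\overline v$ does not vanish at $p_j$, whereas
$\overline{v'}$ does vanish at $p_j$. Moving $z$ to the left shows that
$\overline u\,\overline a\,\overline v=\overline{u'}\,\overline a\,\overline{v'}$, and so
$uav-u'av'\in A_{\leq2M+n-1}$.

Let $w\in P_{i-M}\smallsetminus P_{i-M-1}$. Then $wu\in P_i\smallsetminus P_{i-1}$, so
$wua\in P_j\smallsetminus P_{j-1}$, and so $wuav\notin P_{j+M-1}$. However, $wu'a\in P_j$ and hence
$wu'av'\in P_{j+M-1}$. Also $w(uav-u'av')\in P_{j+M-1}$, by \eqref{eq:depth}. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:equiv}
Every order $A$ in $T^\circ$ is contained in and equivalent to a standard order, which is obtained
from $T^\circ$ by at most $\mu-1$ steps of the form $R\mapsto R_W$.
\end{theorem}

\begin{proof}
Start with $R=T^\circ$. If $\gr A$ is blocked at some point, relative to the sheaf of $R$, put
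$W=P_{-k}A$ as in Proposition~\ref{prop:key}. Then $A\subseteq R_W$, and $R_W$ is standard of degree
$d-1\geq1$ by Proposition~\ref{prop:blowup}. Replace $R$ by $R_W$ and repeat.

After at most $\mu-1$ steps, $\gr A$ is not blocked at any point. Put $X=R_{\leq r}$ for $r\gg0$.
By Proposition~\ref{prop:unblocked}, $\gr(XAX)\doteq\gr R$. As $X\subseteq XAX$, we may increase $r$
so that $R=XAX$. Choose nonzero $a,b\in A$ with $aX+Xb\subseteq A$. Then $aRb\subseteq A$.
\end{proof}

\section{Smallest ideals}\label{IDEALS}

The aim of this section is to show that the existence of a smallest nonzero ideal survives blowing
up. We use without comment that nonzero ideals have finite codimension
(Corollary~\ref{cor:finite}(3)).

\begin{lemma}\label{lem:trace}
A standard order $A$ has only finitely many finite dimensional simple modules.
\end{lemma}

\begin{proof}
By the density theorem, the characters of these modules are linearly independent functionals on
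$A/[A,A]$. This space is finite dimensional by Lemma~\ref{lem:tcr}(2), because
$\gr[A,A]\supseteq[\gr A,\gr A]$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $A\subseteq R$ be standard orders, and suppose that $R$ has a smallest nonzero ideal $K$.
Then $\bigcap_nI^nR\neq0$ and $\bigcap_nRI^n\neq0$ for every nonzero ideal $I$ of $A$.
\end{lemma}

\begin{proof}
We prove the first assertion; the second is symmetric. Replacing $I$ by $I\cap K$, assume that
$I\subseteq K$. Put $J_n=I^nK$, with $J_0=K$. Since $J_{n+1}=IJ_n$, it suffices to show that
$J_n=J_{n+1}$ for some $n$. Fix $x\in I\smallsetminus\kk$. Rank and torsion will refer to the right
action of $\kk[x]$. By Corollary~\ref{cor:finite}(1), each $K/J_n$ is finitely generated over
$\kk[x]$, and with $c=d\deg x$, where $d$ is the degree of $R$,
\begin{equation}\label{eq:rank}
\rk(K/J_n)\leq c\deg a\qquad\text{for all }0\neq a\in J_n .
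\end{equation}

The $R$-module $N=K/J_1$ has finite length. Indeed, it is noetherian, and in a descending chain of
submodules the rank is constant from some term $N'$ onwards. The later terms have finite codimension
in $N'$, so they contain $N'K$, and $N'/N'K$ is finite dimensional. Let $b$ be the sum of the
dimensions of the torsion parts of the composition factors of $N$. Then the torsion part of any
quotient of $N$ has dimension at most $b$. Moreover every nonzero quotient of $N$ has positive rank,
because $K^2=K$ gives $NK=N$.

Left multiplication by an element of $I^j$ defines a homomorphism $N\to J_j/J_{j+1}$, and the images
of these maps span $J_j/J_{j+1}$. So the chain $K\supseteq J_1\supseteq\dots\supseteq J_n$ can be
refined to one whose factors are nonzero quotients of $N$. The number of factors is at most
$\rk(K/J_n)$, which is $O(n)$ by \eqref{eq:rank}, since $x^{n+1}\in J_n$. Hence the torsion part of
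$K/J_n$ has dimension $O(n)$. It contains the image of $I$, as $Ix^n\subseteq J_n$. Thus
\[
\dim I/(I\cap J_n)=O(n).
\]

Suppose that $J_n\neq J_{n+1}$ for all $n$. Then $\rk(K/J_n)\geq n$, so by \eqref{eq:rank} every
nonzero element of $J_n$ has degree at least $n/c$. The elements of $I$ of smaller degree therefore
embed in $I/(I\cap J_n)$. The dimension of this space of elements grows quadratically in $n$, which
is a contradiction.
\end{proof}

\begin{proposition}\label{prop:smallest}
In the situation of Proposition~\ref{prop:blowup}, if $R$ has a smallest nonzero ideal, then so does
$A=R_W$.
\end{proposition}

\begin{proof}
Let $I$ be the intersection of the annihilators of the finite dimensional simple right $A$-modules
(so $I=A$ if there are none). By Lemma~\ref{lem:trace}, $I\neq0$. Each finite dimensional module is
killed by a power of $I$, so each nonzero ideal contains a power of $I$. It therefore suffices to
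prove that $\bigcap I^n\neq0$.

We first show that the $A$-module $L=P/W$ has finite length. The algebra $A$ has elements of two
consecutive degrees, and their leading terms vanish at no $p_i$ with $i>k'$, for some $k'\geq k$.
By Proposition~\ref{prop:P}(2), a submodule of $L$ therefore either lies in the finite dimensional
space $P_{k'}/W$ or has finite codimension. By Lemma~\ref{lem:growth} there is
$0\neq y\in\bigcap RI^n$. A submodule of finite codimension contains some $LI^n$, and so contains the
image of $Py\subseteq PI^n$. This fixed subspace has finite codimension in $L$, since $\overline y$ has
only finitely many zeros. So $L$ has finite length, say $\ell$. It follows that any subquotient of a
finite direct sum of copies of $L$ has a filtration of length $\ell$ with semisimple factors. If such
a subquotient is finite dimensional, then it is killed by $I^\ell$.

By Lemma~\ref{lem:growth}, $\bigcap I^nR$ is a nonzero right ideal of $R$, and so it contains some
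$0\neq a\in A$. Given $n$, write $a=\sum u_ir_i$ with $u_i\in I^n$ and $r_i\in R$, and put
$X=\{b\in A:r_ib\in A\text{ for all }i\}$. By \eqref{eq:ann}, $A/X$ embeds in a finite direct sum of
copies of $L$. Since $aX\subseteq I^n$, the finite dimensional module $(aA+I^n)/I^n$ is a quotient of
$A/X$. Hence $aI^\ell\subseteq I^n$. As $n$ was arbitrary, $0\neq aI^\ell\subseteq\bigcap I^n$.
\end{proof}

\begin{corollary}\label{cor:smallest}
If $T^\circ$ has a smallest nonzero ideal, then so does every order $A$ in $T^\circ$.
\end{corollary}

\begin{proof}
Take $R$ from Theorem~\ref{thm:equiv}, say with $aRb\subseteq A\subseteq R$. By
Proposition~\ref{prop:smallest} and induction, $R$ has a smallest nonzero ideal $K$. Every nonzero
ideal $I$ of $A$ contains $(aRb)I(aRb)=a(RbIaR)b$, and hence contains $aKb$.
\end{proof}

\section{The structure of maximal orders}\label{MAX}

It remains to translate these results back to graded algebras. We use three general facts.
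\begin{enumerate}
\item[(a)] An $\NN$-graded ring is noetherian if its factor by some central homogeneous element of
positive degree is noetherian \cite[Lemma 8.2]{ATV1}.
\item[(b)] An $\NN$-graded noetherian domain that is not properly contained in an equivalent graded
subring of its graded quotient ring is a maximal order \cite[Lemma 9.1]{Ro1}.
\item[(c)] A noetherian cg domain of Gelfand--Kirillov dimension $2$ over $\kk$ is \emph{strongly
noetherian}: its tensor product with any commutative noetherian $\kk$-algebra is noetherian
\cite[Theorem 4.24]{ASZ}.
\end{enumerate}
Fact (b) serves only to allow ungraded orders in the statements, and (c) is needed only for
Theorem~\ref{thm:main}(2).

\begin{proposition}\label{prop:F}
Let $R$ be a standard order with sheaf $\sM(-\divx)$. Then $\divx$ is virtually effective and
$0\leq\deg\divx<\mu$. Among the orders that contain and are equivalent to $\Omega R$ there is a largest
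one, $F$. It is a blowup of $T$ at $\divx$, and $F/\Omega R$ is a finitely generated $\kk[g]$-module.
\end{proposition}

\begin{proof}
Put $B=B(E,\sM(-\divx),\tau)$. For $n\gg0$ we have $B_n\subseteq\gr_nT^\circ$, and so $\divx_n\geq0$.
If $\divx$ restricts to $\sum x_ip_i$ on an orbit, then the coefficient of $p_j$ in $\divx_n$ is
$x_j+\dots+x_{j+n-1}$. So $\divx$ is virtually effective, and in particular $\deg\divx\geq0$.
Also $\deg\divx<\mu$, as $R$ has positive degree.

Consider the $R$-bimodule
\[
R^+=\{w\in D: IwI\subseteq R\text{ for some nonzero ideal $I$ of $R$}\}.
\]
Each such $I$ has $\gr I\doteq B$, so $\gr R^+\subseteq B$ by \eqref{eq:sat}. Thus $R^+/R$ is finite
dimensional, and $I_0R^++R^+I_0\subseteq R$ for some nonzero ideal $I_0$ of $R$. It follows that $R^+$
is a ring, and that $I_1=R^+I_0^2R^+$ is an ideal of $R^+$ that lies in $R$ and has finite codimension.
Put $F=\Omega R^+$ and $J=\Omega I_1$. Then $F$ and $F\cap T=\Omega(R^+\cap T^\circ)$ are $g$-divisible cg
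algebras, $\overline F\doteq B$, and $J\subseteq\Omega R$ is an ideal of $F$ for which $F/J$ is finitely
generated over $\kk[g]$. In particular $F$ is equivalent to $\Omega R$. It is noetherian by
Lemma~\ref{lem:tcr}(1) and (a).

Let $H\supseteq F$ be an equivalent graded subring of $D[g,g^{-1}]$, say $aHb\subseteq\Omega R$ for
nonzero homogeneous $a,b\in\Omega R$. Let $wg^n\in H$, with $0\neq w\in D$. Since
$(Ra^\circ R)H^\circ(Rb^\circ R)\subseteq R$, we have $w\in R^+$. Since $a(wg^n)^jb\in T$ for all $j\geq1$,
we have $\deg w\leq n$. Thus $H=F$, and $F$ is a maximal order by (b).

Finally, let $H$ be any order that contains and is equivalent to $\Omega R$. Then $H'=F+JHJ$ is a ring
with $JH'\subseteq H$, so it is equivalent to $F$. Hence $JHJ\subseteq F$. As $J$ and $F$ are graded,
$H\subseteq D[g,g^{-1}]$, and every homogeneous component $wg^n$ of an element of $H$ satisfies
$Jwg^nJ\subseteq F$. This gives $I_1^2wI_1^2\subseteq R$, so $w\in R^+$. It also gives $\deg w\leq n$,
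because $J\not\subseteq gT_{(g)}$. So $H\subseteq F$. In particular $F\cap T$ is a maximal $T$-order, which
completes the verification of Definition~\ref{def:blowup}.
\end{proof}

Setting $g=1$ loses information about an algebra that is not $g$-divisible. The next result shows
that the equivalence class is not lost.

\begin{proposition}\label{prop:hull}
Let $U\subseteq T^{(n)}$ be a graded subalgebra with $Q_{gr}(U)=D[g^n,g^{-n}]$ and $\overline U\neq\kk$.
If the order $A=U^\circ$ has a smallest nonzero ideal, then $U$ is equivalent to $(\Omega A)^{(n)}$.
\end{proposition}

\begin{proof}
Choose a homogeneous $x\in U\smallsetminus gT$ of positive degree. By Corollary~\ref{cor:finite}(2),
$\Omega A$ is a finitely generated $\kk[\lambda_x,\rho_x,g]$-module, and a power of $g$ multiplies each
generator into $U[g]$. Hence
\[
g^N\Omega A\subseteq V[g]
\]
for some multiple $N$ of $n$ and some subalgebra $V\subseteq U$ generated by a finite set $Z\ni x$ of
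homogeneous elements of positive degree. In particular $V^\circ=A$, and $I=(V_{\geq1})^\circ$ is a
nonzero ideal of $A$. The smallest nonzero ideal has finite codimension, so $I^m=I^{m+1}$ for some $m$.

Let $Y$ be the span of the elements $g^jw$, where $j\geq0$ and $w$ is a word in $Z$ of length at least
$m$. Those with $w$ of length greater than $m$ span $YV_{\geq1}$. If $w$ is one of the finitely many
words of length $m$, then $w^\circ\in I^{m+1}$, and so $g^jw\in YV_{\geq1}$ for all large $j$, say for
$j\geq j_0$. Graded Nakayama now gives $Y\subseteq\sum_{j<j_0}g^jV$. Since $x^mg^N\Omega A\subseteq Y$,
taking components of degree divisible by $n$ yields
\[
x^mg^N(\Omega A)^{(n)}\ \subseteq\ \sum_{0\leq jn<j_0}g^{jn}U .
\]
Finally, clear the denominators of the finitely many elements $g^{jn}\in Q_{gr}(U)$ on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algebra $A=U^\circ$ is an order in $T^\circ$. Let $R\supseteq A$ be the standard order given by
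Theorem~\ref{thm:equiv}, and take $\divx$ and $F$ from Proposition~\ref{prop:F}. Then
\[
U\subseteq(\Omega A)^{(n)}\subseteq(\Omega R)^{(n)}\subseteq(F\cap T)^{(n)}\subseteq T^{(n)} .
\]
Since $R$ is equivalent to $A$ and $F$ to $\Omega R$, there are nonzero homogeneous $a,b\in T$ with
$aFb\subseteq\Omega A$. After multiplying by powers of $g$, we may assume that $a,b\in T^{(n)}$. So
$(F\cap T)^{(n)}$ is equivalent to $(\Omega A)^{(n)}$, which is equivalent to $U$ by
Corollary~\ref{cor:smallest} and Proposition~\ref{prop:hull}. Maximality of $U$ gives
$U=(\Omega R)^{(n)}=(F\cap T)^{(n)}$. This proves (1). When $n=1$ we have $U=\Omega R$, and so (3) follows
from Proposition~\ref{prop:F}.

The factors of $F$ and $\Omega R$ by $g$ are strongly noetherian, by Lemma~\ref{lem:tcr}(1) and (c).
By (a), so are $F$ and $\Omega R$. The property passes to $U$, which is a $U$-bimodule summand of
$\Omega R$. This proves (2).
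\end{proof}

The converse needs no hypothesis on $T^\circ$.

\begin{corollary}\label{cor:converse}
If $\divx$ is virtually effective and $\deg\divx<\mu$, then $T$ has a blowup at $\divx$.
\end{corollary}

\begin{proof}
Let $\divx$ restrict to $\sum x_ip_i$ on an orbit, and put $e=\sum x_i$ and $s(j)=\sum_{i\geq j}x_i$.
Then $0\leq s(j)\leq e$, so $s=\theta_1+\dots+\theta_e$, where $\theta_c$ is the indicator function of
$\{j:s(j)\geq c\}$. Each $\theta_c$ equals $1$ for $j\ll0$ and $0$ for $j\gg0$, and so comes from a
subspace $W$. As $x_j=s(j)-s(j+1)$, the divisor $\divx$ is a sum of $\deg\divx$ divisors of the form
\eqref{eq:y}. Apply Proposition~\ref{prop:blowup} once for each of them, starting from $T^\circ$, and
then apply Proposition~\ref{prop:F}.
\end{proof}

\section{Examples}\label{EXAMPLES}

We finish by checking the hypothesis of Theorem~\ref{thm:main}. The assumptions of the next result
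hold, with $\gamma=3$, $4$ and $6$ respectively, for the quadratic and cubic Sklyanin algebras
\cite{ATV1,ATV2} and for Stephenson's algebras \cite{St}, whenever the associated curve is elliptic
and the automorphism has infinite order. Presentations are listed in \cite[Examples 2.2]{RSS1}.
For the Sklyanin algebras the result goes back to \cite[Section 7]{ATV2}.

\begin{proposition}\label{prop:simple}
Let $S$ be a cg domain of finite global dimension with a nonzero central element $g\in S_\gamma$ such that
$S/gS\cong B=B(E,\sL,\sigma)$, where $E$ is elliptic, $\deg\sL\geq1$ and $\sigma$ has infinite order.
Let $T$ be the elliptic algebra with $T_n=S_{\gamma n}$. Then $T^\circ$ is simple.
\end{proposition}

\begin{proof}
Suppose that $I$ is a proper nonzero ideal of $T^\circ$. Put $J=S\cap IS[g^{-1}]$ and $N=S/J$. Then $N$ is
a nonzero graded right $S$-module on which $g$ acts injectively. By Corollary~\ref{cor:finite}(3), the
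image of $J$ in $B$ contains $B_{\gamma n}$ for $n\gg0$. So $N/Ng$ is finite dimensional, by
Lemma~\ref{lem:RR}(2).

As $S$ is noetherian, $N$ has a finite resolution by finitely generated graded free modules. Modulo
$g$, this becomes a free resolution of $N/Ng$ over $B$. Let $c_a$ be the alternating sum of the numbers
of generators of degree $a$ in it, and put $q(s)=\sum c_as^a$. The Hilbert series $h_B(s)$ has a double
pole at $s=1$, while $q(s)h_B(s)$ is a polynomial with value $\dim N/Ng\neq0$ there. Thus
$q'(1)=0\neq q''(1)$.

By \cite[Theorem 1.3]{AV}, the functor $\sF\mapsto\bigoplus_{n\geq0}H^0(\sF\otimes\sL_n)$ is an equivalence
from coherent sheaves on $E$ to finitely generated graded $B$-modules modulo those of finite dimension.
The free module generated in degree $a$ corresponds to $\sL_a^{-1}$. So the resolution becomes an exact
complex of vector bundles, and taking determinants gives $\sum c_a[\sL_a]=0$ in $\operatorname{Pic}E$.
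Since $\sigma$ is translation by a non-torsion point, $[\sL_a]=a[\sL]+\binom a2\eta$, where
$\eta=[\sL^\sigma]-[\sL]$ has infinite order. Hence $\frac12q''(1)\eta=0$, which is a contradiction.
\end{proof}

\begin{example}\label{eg:cone}
Theorem~\ref{thm:main} fails for the polynomial ring $T=B[g]$ over $B=B(E,\sM,\tau)$. To see this, give
$B_ig^j$ the weight $i-j$, and let $\nu(w)$ be the least weight that occurs in $0\neq w\in T$. Then
$\nu(ww')=\nu(w)+\nu(w')$. The subalgebra $U=\bigoplus_{j\leq i}B_ig^j$ has $\overline U=B$ and
$Q_{gr}(U)=Q_{gr}(T)$. If $w\in T\smallsetminus U$ and $a,b\in U$ are nonzero, then $\nu(aw^mb)<0$ for
$m\gg0$. So $U$ is a maximal $T$-order. However $g\notin U$, and so $U$ is not $g$-divisible.
\end{example}

\end{document}
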